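\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\M}{\mathcal M}
\newcommand{\AS}{\mathcal{AS}}
\newcommand{\X}{\mathfrak X}
\newcommand{\Hk}{\mathcal H_k}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\re}{\operatorname{Re}}
\title{Complete classification of sums of binary forms\\ up to the arc-analytic equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Campesato classified the real Brieskorn polynomials up to the arc-analytic equivalence and showed that the motivic zeta function is a complete invariant for them. We extend both results to all Thom--Sebastiani sums of forms in at most two variables with isolated singularities, whatever their degrees and coefficients. The bound two is optimal for the completeness of the zeta function, although certain highly connected forms in more variables may also be allowed as summands. The classification is unchanged when an arbitrary even Nash germ is added to both sides.

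The main tool is a new realization of the zeta function which is multiplicative for Thom--Sebastiani sums. For every convenient weighted homogeneous polynomial with an isolated singularity, it recovers the mod $2$ Betti numbers of the real Milnor fibers.
\end{abstract}

\tableofcontents

\section{Introduction}
The blow-analytic equivalence of T.-C. Kuo \cite{Kuo85} has a semialgebraic counterpart due to G. Fichou \cite{Fic05}, which J.-B. Campesato \cite{Cam17} recast as the arc-analytic equivalence. The Brieskorn polynomials $\sum\pm x_i^{k_i}$ have been the test case for these relations. S. Koike and A. Parusi\'nski \cite{KP03} gave their blow-analytic classification in two variables, and Fichou treated three variables in the semialgebraic setting.

Campesato \cite{Cam18} then obtained the arc-analytic classification in every dimension. The motivic zeta function is a complete invariant of singular Brieskorn polynomials. It records the exponents, together with the signs in the even degrees which no odd exponent divides. He asked for a classification of weighted homogeneous polynomials. In the convenient non-degenerate case he had proved that the weights are invariants \cite{Cam16}, but the role of the coefficients was left open.

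A Brieskorn polynomial is a sum of forms in one variable. In this paper we classify the sums, in separate variables, of forms in one or two variables with isolated singularities (Theorem \ref{thm:main}). The theorem also allows summands of even degree in more variables, under a Morse-theoretic condition. The zeta function is again complete, and it remains so after adding any even Nash germ, even one with a non-isolated singularity.

Two features of the answer cannot be seen on Brieskorn polynomials. First, a summand erases the coefficients of higher degree when its Milnor fiber is acyclic, and having odd degree is not enough. Thus $x^3+z^6$ and $x^3-z^6$ are equivalent, whereas $x^3-3xy^2+z^6$ and $x^3-3xy^2-z^6$ are not. Second, the summands cannot be recovered from the sum. If binary forms of the same degree vanish on $r_1,r_2,\ldots\ge2$ real lines, then of these numbers only the product $\prod(r_j-1)$ is remembered. For instance, with $z,w\in\C=\R^2$, the polynomials
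\[
|z|^6\re z^4+|w|^6\re w^4\qquad\text{and}\qquad\re z^{10}+x^{10}-y^{10}
\]
are equivalent. Such equivalences come from the uniqueness of Heegaard splittings of $\RP^3$.

To separate the classes, we extract from the zeta function of an arbitrary Nash germ a sequence of Laurent polynomials which is multiplicative for sums. It gives information on the coefficients of every convenient weighted homogeneous polynomial with an isolated singularity (Theorem \ref{thm:general}).

One might hope that the zeta function is complete for all these polynomials. We disprove this with two ternary quintics (Theorem \ref{thm:sharp}). Their full classification therefore needs other invariants, and we do not obtain it here.

\section{Recollection}
We write $f\oplus g$ for $f(x)+g(y)$ in separate variables. A singularity is \emph{isolated} if it is isolated among the real critical points. We set $P(X,A)=\sum_i\dim H_i(X,A;\Z_2)u^i$.

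\subsection{The arc-analytic equivalence}
Two Nash germs $f,g:(\R^n,0)\to(\R,0)$ are \emph{arc-analytically equivalent}, written $f\sim g$, if $f=g\circ h$ for a germ of semialgebraic homeomorphism $h$ which sends analytic arcs to analytic arcs and satisfies $|\det dh|>c>0$ wherever $dh$ is defined. This is an equivalence relation \cite[Proposition 7.7]{Cam17}. Using $h\times\mathrm{id}$, we see that it is compatible with $\oplus$.

\begin{thm}[{\cite[Corollary 4.5]{Fic05}}]\label{thm:family}
In a Nash family over a compact interval of weighted homogeneous polynomials with fixed weights and isolated singularities, any two members are arc-analytically equivalent.
\end{thm}

\subsection{The motivic zeta function}
Let $\AS$ be the boolean algebra generated by the semialgebraic arc-symmetric subsets of real projective spaces. The virtual Poincar\'e polynomial $\beta:\AS\to\Z[u]$ is additive, multiplicative and invariant under bijections with $\AS$-graph. It equals $P$ on compact non-singular sets, and its value at $u=-1$ is the Euler characteristic with compact support $\chi_c$ \cite{Fic05,MP11}.

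The ring $\M$ is constructed in \cite[\S3]{Cam17}. We only need its additive description. One starts from symbols $[g:X\to\R^*]$, where $X$ carries an $\R^*$-action, $g(\lambda\cdot x)=\lambda^mg(x)$ for some $m\ge1$, and all sets and graphs are in $\AS$. The symbols are additive and invariant under equivariant $\AS$-bijections over $\R^*$. A symbol is unchanged when its action is replaced by a positive power, and the symbol of $X\times\R^d$ does not depend on the chosen lifting of the action on $X$. Finally one inverts the operator $\mathbb L$ of product with $\R$. Forgetting $g$ and the action, $\beta$ gives an additive map $\bar\beta:\M\to\Z[u^{\pm1}]$.

For a Nash germ $f$ in $n$ variables, let $J_m(f)\subset\A^{mn}$ be the variety of arcs $\gamma=a_1t+\dots+a_mt^m$ such that $f(\gamma(t))=c_m(\gamma)t^m+O(t^{m+1})$. Let $\X_m(f)$ be its subset $\{c_m\ne0\}$, with the action $\gamma(t)\mapsto\gamma(\lambda t)$. The motivic zeta function is
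\[
Z_f(T)=\sum_{m\ge1}[c_m:\X_m(f)\to\R^*]\,\mathbb L^{-mn}T^m\in\M[[T]].
\]

\begin{thm}[{\cite[Theorem 7.11]{Cam17}}]\label{thm:inv}
If $f\sim g$ then $Z_f=Z_g$.
\end{thm}

\subsection{The Conley polynomial}
Let $g$ be a Nash function on a Nash manifold, and assume that the set $C$ of its critical points in $g^{-1}(0)$ is compact. Since $g$ has finitely many critical values, $C$ is an isolated invariant set of the flow of $-\nabla g$. We denote by $b(g)\in\Z[u]$ the mod $2$ Poincar\'e polynomial of its Conley index. We use the following standard facts \cite{Con78}.
\begin{enumerate}[label=(C\arabic*),nosep]
\item $b(g)$ depends only on the germ of $g$ along $C$.
\item If $g$ is proper, then $b(g)=P\bigl(g^{-1}[-\epsilon,\epsilon],g^{-1}(-\epsilon)\bigr)$ for small $\epsilon>0$.
\item $b(g\oplus h)=b(g)b(h)$ if no nonzero critical value of $g$ is the opposite of a critical value of $h$.
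\item If $f$ is weighted homogeneous on $\R^n$ with an isolated singularity, then $b(f)=P(\R^n,\{f<0\})$. By Alexander duality, $b(-f)(u)=u^nb(f)(u^{-1})$.
\end{enumerate}
In (C4), $b(f)$ is $u$ times the reduced Poincar\'e polynomial of the Milnor fiber $\{f=-1\}$, and it is $1$ when this fiber is empty. The function in no variables has $b=1$.

\section{Statement of the main theorem}
\begin{defn}
Let $F$ be a form of even degree in $n$ variables with an isolated singularity, and put $W_F=\{F\le0\}\subset\RP^{n-1}$. We call $F$ \emph{simple of index $q$}, where $0\le q\le n$, if $W_F=\{\psi\le0\}$ for a Morse function $\psi$ on $\RP^{n-1}$ with regular value $0$ whose critical points have index $<q$ where $\psi<0$ and index $\ge q$ where $\psi>0$.
\end{defn}

Examples are the definite forms, the ternary forms of even degree without nested ovals, and the quaternary forms of even degree which define a Heegaard surface.

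\begin{defn}
A polynomial $f$ is \emph{admissible} if it is a sum, in separate variables, of forms of degrees $\ge2$ with isolated singularities, each of which
\begin{itemize}[nosep]
\item has at most two variables, or
\item is simple of index $q$ in $n$ variables, with $(n,q)\ne(6,3)$.
\end{itemize}
We write $f=\bigoplus_kF_k$, where $F_k$ collects the summands of degree $k$.
\end{defn}

By (C3), $b(F_k)$ is the product of the polynomials $b$ of its summands. In at most two variables these are as follows.
\[
\begin{array}{l|c}
\text{summand}&b\\\hline
\text{positive definite}&1\\
\text{negative definite in $n$ variables}&u^n\\
cx^k\text{ with $k$ odd}&0\\
\text{binary, vanishing on $r\ge1$ real lines}&(r-1)u
\end{array}
\]

\begin{thm}[Main theorem]\label{thm:main}
For two admissible polynomials $f=\bigoplus_kF_k$ and $g=\bigoplus_kG_k$, the following conditions are equivalent:
\begin{enumerate}[label=(\arabic*),nosep]
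\item $f\sim g$;
\item $Z_f=Z_g$;
\item $Z_{\varphi\oplus f}=Z_{\varphi\oplus g}$ for some Nash germ $\varphi$ which is even, that is, $\varphi(-x)=\varphi(x)$;
\item for every $k$,
\begin{enumerate}[label=(\roman*),nosep]
\item $F_k$ and $G_k$ have the same number of variables, and
\item $b(F_k)=b(G_k)$, unless $k$ has a divisor $l<k$ with $b(F_l)=0$.
\end{enumerate}
\end{enumerate}
In particular, for every even Nash germ $\varphi$, we have $\varphi\oplus f\sim\varphi\oplus g$ if and only if $f\sim g$.
\end{thm}

\begin{rem}
If $k$ is an exponent of a Brieskorn polynomial, then $b(F_k)=0$ for odd $k$, and $b(F_k)=u^\sigma$ for even $k$, where $\sigma$ counts the negative coefficients of degree $k$. So for Brieskorn polynomials the equivalence of (1), (2) and (4) is the main theorem of \cite{Cam18}.
\end{rem}

The necessary conditions do not require separate variables. We say that a polynomial $f$ \emph{has exponents} $k_1,\dots,k_n$, which are integers $\ge2$, if it has an isolated singularity and is weighted homogeneous of degree $1$ for the weights $1/k_i$. We then denote by $f_m$ its restriction to the subspace $\{x_i=0\text{ whenever }k_i\nmid m\}$. No monomial of $f$ is linear in the discarded variables, as one sees by multiplying its degree by $m$. Hence $f_m$ also has an isolated singularity.

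\begin{thm}\label{thm:general}
Let $f$ and $g$ have exponents $(k_i)$ and $(l_i)$. Assume that $Z_{\varphi\oplus f}=Z_{\varphi\oplus g}$ for a Nash germ $\varphi$ with $d\varphi(0)=0$. Then $(k_i)$ and $(l_i)$ agree up to order. If $\varphi$ is even, in particular if it has no variables, then $b(f_m)=b(g_m)$ for every $m\ge1$.
\end{thm}

Without $\varphi$, the assertion on exponents is essentially the main theorem of \cite{Cam16}.

\begin{thm}\label{thm:sharp}
There are two ternary forms with isolated singularities and equal motivic zeta functions which are not topologically equivalent. Consequently, the zeta function is a complete invariant for sums of forms with isolated singularities in at most $s$ variables if and only if $s\le2$.
\end{thm}

\section{Proof of the main theorem}
\subsection{What follows from earlier work}
Theorem \ref{thm:inv} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) holds with $\varphi$ in no variables. The next lemma uses a deformation from \cite{KP03} and \cite[Proposition 4.1]{Cam18}.

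\begin{lemma}\label{lem:absorb}
Let $p\ge3$ be odd, and let $G(y)$, $G'(y)$ be forms of degree $pa$ with isolated singularities. Then $x^p\oplus G\sim x^p\oplus G'$.
\end{lemma}
\begin{proof}
For $s>0$ and any form $H$ of degree $pa$, the weighted homogeneous polynomial $x^p+sx|y|^{a(p-1)}+H(y)$ has positive $x$-derivative outside the origin. Apply Theorem \ref{thm:family} to the three segments joining $(s,H)=(0,G)$, $(1,G)$, $(1,G')$ and $(0,G')$.
\end{proof}

\subsection{Essence of the proof}
We rely on two propositions, proved in \S\ref{sec:virtual} and \S\ref{sec:isotopies} respectively.

\begin{prop}\label{prop:e}
One can attach to every Nash germ $f$ and every $m\ge1$ an element $e_m(f)\in\Z[u^{\pm1}]$ with the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $Z_f$ determines $e_m(f)$ and $e_m(-f)$.
\item $e_m(f\oplus g)=e_m(f)e_m(g)$.
\item If $df(0)=0$, there is $D\ge1$ such that $e_m(f)\ne0$ whenever $m$ and $D$ have no common odd prime factor. If $f$ is even, then $e_m(f)\neq0$ for all $m$.
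\item If $f$ has exponents $(k_i)$, then $e_m(f)=u^{-\sum_i\lfloor m/k_i\rfloor}\,b(f_m)$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:forms}
Let $F$ and $G$ be admissible and homogeneous of degree $k$ in $n$ variables.
\begin{enumerate}[label=(\alph*),nosep]
\item If $b(F)=0$, then $k$ is odd and $F\sim x^k\oplus F'$ for a form $F'$ of degree $k$ with an isolated singularity, possibly in no variables.
\item If $b(F)=b(G)\ne0$, then $F\sim G$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:general}]
As in \cite{Cam17,Cam16}, we read the exponents on coefficients chosen by congruences. Let $D$ be a common multiple of $6$, of all the exponents, and of the integers given by Proposition \ref{prop:e}(c) for $\pm\varphi$ and $\pm f$. Call $m\ge1$ \emph{good} if $\gcd(m,D)$ is a power of $2$. For good $m$, properties (a)--(c) give $e_m(\pm f)=e_m(\pm g)\ne0$.

Put $n_f(m)=\#\{i:k_i\mid m\}$, so that $\sum_i\lfloor m/k_i\rfloor=\sum_{j\le m}n_f(j)$. By (d) and (C4), for good $m$,
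\[
\frac{e_m(-f)(u)}{e_m(f)(u^{-1})}=u^{\,n_f(m)-2\sum_{j\le m}n_f(j)}.
\]
Set $\nu=n_f-n_g$ and $S(m)=\sum_{j\le m}\nu(j)$. We obtain
\begin{equation}\label{eq:S}
2S(m)=\nu(m)\qquad\text{for good }m.
\end{equation}
Note that $\nu(m)$ depends only on $\gcd(m,D)$ and that $\nu(1)=0$.

Let $d\ge2$ be a power of $2$ dividing $D$. Choose $m$ with $\gcd(m,D)=d$ and $m\equiv1$ modulo every odd prime factor of $D$. Then $m$ is good and $m+1$ is prime to $D$. Subtracting \eqref{eq:S} at $m$ and $m+1$ gives $\nu(d)=-\nu(m+1)=0$. Hence $\nu$ and $S$ vanish at all good integers.

Now let $d$ be any divisor of $D$. Choose $m>1$ with $\gcd(m,D)=d$ and $m\equiv2$ modulo every odd prime which divides $D$ but not $d$. Then $m-1$ and $m+2$ are good, so
\[
\nu(m)+\nu(m+1)=S(m+2)-S(m-1)-\nu(m+2)=0.
\]
If $3\mid d$, then $m+1$ is good and $\nu(d)=0$. So $\nu$ vanishes at all multiples of $3$. If $3\nmid d$, then $3\mid m+1$, and again $\nu(d)=0$. Thus $n_f=n_g$, and M\"obius inversion shows that the exponents agree.

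If $\varphi$ is even, then $e_m(f)=e_m(g)$ for every $m$, and (d) gives $b(f_m)=b(g_m)$.
\end{proof}

\begin{proof}[Proof of (3)$\Rightarrow$(4)]
Theorem \ref{thm:general} gives (i), together with $\prod_{l\mid k}b(F_l)=\prod_{l\mid k}b(G_l)$ for every $k$. Assume that $b(F_l)\ne0$ for all divisors $l<k$ of $k$. By induction on $k$, we have $b(F_l)=b(G_l)$ for these divisors. Cancelling them gives $b(F_k)=b(G_k)$.
\end{proof}

\begin{proof}[Proof of (4)$\Rightarrow$(1)]
Let $\Pi$ be the set of elements of $\{k:b(F_k)=0\}$ which are minimal for divisibility. For $p\in\Pi$, condition (ii) gives $b(G_p)=0$. By Proposition \ref{prop:forms}(a), $p$ is odd and we may assume that $x^p$ is a summand of both $f$ and $g$.

Using these summands and Lemma \ref{lem:absorb}, we replace $F_k$ and $G_k$ by $\sum x_i^k$ whenever $k$ is a multiple of an element of $\Pi$. For every other $k$ we have $b(F_k)=b(G_k)\ne0$, so $F_k\sim G_k$ by Proposition \ref{prop:forms}(b).
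\end{proof}

\subsection{Some isotopies}\label{sec:isotopies}
Our normal forms involve binary functions with more zero lines than their degree, so we enlarge the space of forms. Fix $k\ge2$. Let $\Hk(n)$ be the set of $C^1$ functions $F$ on $\R^n$ which satisfy $F(\lambda x)=\lambda^kF(x)$ for all $\lambda\in\R$ and have no critical point but the origin. Equivalently, these are the $C^1$ functions on $S^{n-1}$ of parity $(-1)^k$ with regular value $0$, and we give them the $C^1$ topology.

Write $F\approx G$ if, after a linear change of variables, $F$ and $G$ are joined by a path in $\Hk(n)$. This equivalence relation is compatible with $\oplus$. Nearby functions are joined by a segment and have isotopic zero sets. When we study zero sets, we may therefore assume that the functions are smooth on the sphere.

The polynomial $b(F)=P(\R^n,\{F<0\})$ is invariant under $\approx$. It is still multiplicative, because of the usual homotopy equivalence with the join
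\begin{equation}\label{eq:join}
\{F\oplus G<0\}\simeq\{F<0\}*\{G<0\}.
\end{equation}
Indeed, the left side is covered by its open subsets where $F<0$ and where $G<0$. By scaling the other variable, they retract onto $\{F<0\}$ and $\{G<0\}$, and their intersection is $\{F<0\}\times\{G<0\}$.

\begin{lemma}\label{lem:path}
Let $F,G\in\Hk(n)$ be smooth on the sphere.
\begin{enumerate}[label=(\alph*),nosep]
\item If their zero sets are ambient isotopic in $\RP^{n-1}$, then $F\approx G$ or $F\approx-G$. The former holds if $k$ is even and the isotopy carries $W_F$ to $W_G$.
\item If $F$ and $G$ are polynomials and $F\approx G$, then $F\sim G$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Lift the isotopy to odd diffeomorphisms $\phi_s$ of the sphere. The path $G\circ\phi_s$ ends at $UF$, with $U$ even and nowhere zero. Follow it by the segment to $\pm F$.

(b) By approximation, we may take the path to be polygonal, with vertices which are polynomial on the sphere. Extend each edge slightly to an open interval $I$. The zero sets then form a Nash submanifold of $\RP^{n-1}\times I$ whose projection to $I$ is a proper submersion. By the Nash isotopy lemma \cite[Theorem I]{FKS98}, such a pair is Nash trivial over $I$.

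Lifting and composing these trivializations, we get an odd Nash diffeomorphism $\phi$ of $S^{n-1}$ such that $G\circ\phi=UF$, with $U$ even, positive and Nash. Define
\[
h(tv)=t\,U(v)^{-1/k}\phi(v),\qquad t\in\R,\ v\in S^{n-1}.
\]
This is a semialgebraic homeomorphism with $G\circ h=F$. Every analytic arc can locally be written $t(s)v(s)$ with $t$ and $v$ analytic, so $h$ is arc-analytic. Outside the origin, $\det dh$ is continuous, nonzero and homogeneous of degree $0$, hence bounded away from zero.
\end{proof}

For $\rho\ge0$ with $\rho+1\equiv k\pmod 2$, put
\[
R_\rho(z)=|z|^{k-\rho-1}\re z^{\rho+1}\in\Hk(2).
\]
Then $b(R_\rho)=\rho u$, and a rotation shows that $R_\rho\approx-R_\rho$. By Lemma \ref{lem:path}(a), a binary form in $\Hk(2)$ with $\rho+1$ real lines is $\approx R_\rho$.

\begin{lemma}\label{lem:product}
If $ac=a'c'>0$, then $R_a\oplus R_c\approx R_{a'}\oplus R_{c'}$.
\end{lemma}
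\begin{proof}
By \eqref{eq:join}, each side of the zero set of $R_a\oplus R_c$ in $S^3$ has the homotopy type of a connected graph with first Betti number $ac$. Their common boundary is therefore connected, and both sides are irreducible by Alexander's theorem. A compact orientable irreducible $3$-manifold with nonempty boundary and free fundamental group is a handlebody \cite[Chapter 5]{Hem76}. So both sides are handlebodies of genus $ac$.

If $k$ is odd, the antipodal map exchanges the sides. The zero set in $\RP^3$ is then a one-sided Heegaard surface, that is, a non-orientable surface whose complement is an open handlebody. Every such surface is obtained from $\RP^2$ by stabilizations \cite{Rub78,BR06}, so it is determined by its genus.

If $k$ is even, the antipodal map preserves each side. The quotients are orientable, irreducible and aspherical. Their fundamental groups are torsion-free and virtually free, hence free \cite{Sta68}. So the zero set is a Heegaard surface of $\RP^3$ of genus $(ac+1)/2$, and there is only one such surface in each genus \cite{Bon83,BO83}.

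Uniqueness may be read up to diffeomorphism, since every diffeomorphism of $\RP^3$ is isotopic to a linear one \cite{Bon83}. We conclude by Lemma \ref{lem:path}(a) and $R_\rho\approx-R_\rho$.
\end{proof}

For $k$ even, $\rho$ odd and $0<q<n$, set
\[
M(n,q,\rho)=R_\rho\oplus\sum_{i=1}^{n-q-1}x_i^k\oplus\Bigl(-\sum_{j=1}^{q-1}y_j^k\Bigr),
\qquad\text{so that}\quad b\bigl(M(n,q,\rho)\bigr)=\rho u^q.
\]
The next lemma is needed only for summands in more than two variables. Its last step follows the classical method for thickenings, compare \cite{Wal66}.

\begin{lemma}\label{lem:simple}
Let $F$ be simple of index $q$ in $n$ variables, with $(n,q)\ne(6,3)$. Then $F$ is definite, or $F\approx M(n,q,\rho)$ for some odd $\rho$.
\end{lemma}
\begin{proof}
Put $N=n-1$ and $p=n-q$. The form $-F$ is simple of index $p$, so we may assume that $q\le p$. If $q=0$ then $F$ is definite, so let $q\ge1$.

The manifold $W=W_F$ is built from handles of index $<q$, and $\RP^N$ is obtained from it by adding handles of index $\ge q$. Hence the reduced integral homology of its preimage $\widetilde W\subset S^N$ is a free group $H$ concentrated in degree $q-1$. Its rank $\rho$ is odd because $\chi(\widetilde W)$ is even, and $b(F)=\rho u^q$.

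\emph{Step 1: $M=M(n,q,\rho)$ is simple of index $q$, after smoothing.} This is clear for $R_\rho$. By the symmetry $G\mapsto-G$, it suffices to show that if $G\in\Hk(d)$ is simple, with Morse function $\psi$, then $G\oplus t^k$ is simple of the same index. Identify $\RP^d$ minus the point given by the $t$-axis with $(S^{d-1}\times\R)/\pm1$. There the functions
\[
(1-s)\bigl(G(v)+t^k\bigr)+s\bigl(\psi(v)+t^2\bigr),\qquad0\le s\le1,
\]
have regular value $0$ and tend uniformly to $+\infty$ with $|t|$. So their sublevel sets at $0$ are isotopic. The function $\psi+t^2$ has the same critical points and indices as $\psi$. We modify it for large $|t|$ so that it extends to $\RP^d$ with one more critical point, a maximum. This proves the claim.

\emph{Step 2: the case $q\le2$.} We compare $W$ with $W'=W_M$ and use Lemma \ref{lem:path}(a). If $q=1$, both consist of $(\rho+1)/2$ disjoint discs, so they are isotopic. If $q=2$ and $N=3$, both are bounded by Heegaard surfaces of genus $(\rho+1)/2$. We conclude as in Lemma \ref{lem:product}, since $M\approx-M$.

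If $q=2$ and $N\ge4$, both are regular neighborhoods of wedges of $(\rho+1)/2$ circles which generate $\pi_1(\RP^N)$. After handle slides, exactly one circle of each wedge is essential. In dimension at least $4$, homotopic embeddings of graphs are isotopic. So $W$ and $W'$ are isotopic.

\emph{Step 3: the homotopy type of $W$ for $q\ge3$.} Now $\pi_1(W)=\{1,\iota\}$ and $\widetilde W$ is $(q-2)$-connected, so there is an equivariant map $j:S^{q-1}\to\widetilde W$. Put $\Lambda=\Z[\pi_1(W)]$ and $\eta=(-1)^q$. The cellular chain complexes of $S^{q-1}$ and $\widetilde W$ are truncations of free $\Lambda$-resolutions of $\Z$. Hence $j_*:H_{q-1}(S^{q-1};\Z)\to H$ induces isomorphisms in Tate cohomology.

Every $\Lambda$-lattice is a sum of rank one lattices and copies of $\Lambda$. It follows that $H=\Z e\oplus\Lambda^{(\rho-1)/2}$ with $\iota e=\eta e$, and that $j_*[S^{q-1}]=e+(1+\eta\iota)x$ for some $x\in H$. Changing $j$ equivariantly on the top cells by $-x\in H=\pi_{q-1}(\widetilde W)$, we get $j_*[S^{q-1}]=e$. By Whitehead's theorem, $W$ has the homotopy type of the wedge of $\RP^{q-1}$ with $(\rho-1)/2$ spheres $S^{q-1}$. The same holds for $W'$, so there is a homotopy equivalence $\alpha:W\to W'$.

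\emph{Step 4: the isotopy for $q\ge3$.} The manifold $W$ and the closure of the complement of $W'$ are regular neighborhoods of complexes of dimensions at most $q-1$ and $p-1$. Since $p+q-2<N$, an ambient isotopy moves $W$ into the interior of $W'$. The inclusion $i$ is an isomorphism on $\pi_1$, and $\pi_l(W')=0$ for $2\le l\le q-2$. So we may assume that $\alpha=i$ on the handles of index $\le q-2$. On each $(q-1)$-handle, the two maps then differ by an element of $\pi_{q-1}(W')$.

As $\pi_{q-1}(\RP^N)=0$, this group is generated over $\Lambda$ by the attaching spheres of the $q$-handles added to $W'$. Push such a sphere slightly into $W'$. It bounds an embedded $q$-disc in $\RP^N\setminus W$. Join the core of a $(q-1)$-handle of $W$ to this sphere by a thin band in $W'$ which otherwise avoids the cores. Since the cores have codimension at least $p\ge3$, we may prescribe the homotopy class and the orientation of the band.

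Sliding the core across the band and the disc is an isotopy in $\RP^N$. At its end, the thinned $W$ lies again inside $W'$, and the difference on that handle has changed by the chosen generator times $\pm1$ or $\pm\iota$, as we please. After finitely many such moves, $i$ is homotopic to $\alpha$.

Let $C$ be the closure of $W'\setminus W$. Since $p\ge3$, the fundamental groups of $C$, $\partial W$ and $\partial W'$ all map isomorphically onto $\pi_1(W')$. Excision and duality in the universal cover show that $C$ is an $h$-cobordism. The hypothesis $(n,q)\ne(6,3)$ gives $\dim C=N\ge6$, and $\mathrm{Wh}(\Z_2)=0$. By the $s$-cobordism theorem \cite{Mil66}, $C$ is a collar. So $W$ is isotopic to $W'$, and $F\approx M$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:forms}]
By Lemma \ref{lem:path}(b), we may work up to $\approx$.

Let $k$ be even. A definite form is joined to $\pm\sum x_i^k$ by a segment. With Lemma \ref{lem:simple}, this reduces $F$ to a sum of terms $\pm x^k$ and $R_a$ with $a$ odd. We have $R_a\oplus R_c\approx R_{ac}\oplus R_1$ and $R_1\approx x^k-y^k$. Hence $F\approx\pm\sum x_i^k$ or $F\approx M(n,q,\rho)$. In all cases $b(F)\ne0$, and the normal form is determined by $n$ and $b(F)$.

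Let $k$ be odd. If $b(F)=0$, some summand is $cx^k$ or a binary form with one real line. The latter is $\approx R_0\approx x^k+y^k$, which proves (a). Otherwise $F\approx R_{a_1}\oplus\dots\oplus R_{a_q}$ with all $a_j$ even and positive, and $b(F)=\rho u^q$ with $\rho=\prod a_j$. From $R_a\oplus R_c\approx R_2\oplus R_{ac/2}$ we get $F\approx R_2^{\oplus(q-1)}\oplus R_{\rho/2^{q-1}}$, which depends only on $b(F)$.
\end{proof}

\subsection{Some virtual Poincar\'e polynomials}\label{sec:virtual}
We now express the Conley polynomial through $\beta$. A \emph{pair} $(X,g)$ is a variety over $\R$ with a morphism $g:X\to\A^1$. We apply $\beta$, $b$ and $\chi_c$ to real points. The pair is \emph{elementary} if $X$ is smooth and $g$ is proper. By compactification and resolution of singularities, elementary pairs generate the Grothendieck group of varieties over $\A^1$.

For $\epsilon>0$ and $r=1,2$, view $\cos r\theta$ as a polynomial function on the circle and set
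\[
Y_r=\{(x,\theta)\in X(\R)\times S^1:g(x)=\epsilon\cos r\theta\},\qquad\omega(X,g)=\beta(Y_2)-\beta(Y_1).
\]

\begin{lemma}\label{lem:omega}
If $(X,g)$ is elementary and $\epsilon$ is small, then $\omega(X,g)=b(g)+b(-g)$.
\end{lemma}
\begin{proof}
Take $\epsilon$ such that $g$ has no nonzero critical value in $[-\epsilon,\epsilon]$. Then $g$ and $\epsilon\cos r\theta$ are transverse, so $Y_r$ is compact and non-singular, and $\beta(Y_r)=P(Y_r)$. Put $K=g^{-1}[-\epsilon,\epsilon]$ and $K_\pm=g^{-1}(\pm\epsilon)$. The space $Y_r$ is a cyclic chain of $2r$ copies of $K$, glued alternately along $K_+$ and $K_-$. This gives a Mayer--Vietoris sequence over $\Z_2$
\[
\cdots\to H_i(K_-)^r\oplus H_i(K_+)^r\to H_i(K)^{2r}\to H_i(Y_r)\to\cdots.
\]
The diagram of vector spaces $H_i(K_-)\to H_i(K)\leftarrow H_i(K_+)$ is a sum of indecomposable diagrams. These have the six dimension vectors below, and their maps are isomorphisms wherever possible. Their contributions, divided by $u^i$, are
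\[
\begin{array}{l|cccc}
&(1,1,1)&(0,1,0)&(1,1,0),(0,1,1)&(1,0,0),(0,0,1)\\\hline
P(Y_r)&1+u&2r&r&ru\\
P(K,K_-)+P(K,K_+)&0&2&1&u
\end{array}
\]
The second row is the difference between the values of the first at $r=2$ and $r=1$. We conclude by (C2).
\end{proof}

By additivity, $\omega(X,g)$ is independent of small $\epsilon$ for every pair. With such an $\epsilon$ we define the additive invariant
\begin{equation}\label{eq:B}
B(X,g)=\frac{\omega(X\times\A^1,g(x)-y^2)-\omega(X,g)}{u-1}.
\end{equation}
Both $\omega$ and $B$ vanish on the \emph{trivial} pairs $(X\times\A^1,\mathrm{pr}_2)$, because $Y_1$ and $Y_2$ are then isomorphic. Both are multiplied by $u$ when we add a variable on which $g$ does not depend.

Call $(X,g)$ \emph{tame} if it admits the following description. There are a smooth complete variety $\bar X$ and a simple normal crossing divisor $E$ with $X=\bar X\setminus E$. Moreover $g=s/s'$ for two sections of a line bundle, where $s'$ vanishes exactly on $E$ and the restriction of $s$ to each stratum of $E$ is transverse to zero.

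\begin{lemma}\label{lem:tame}
The following pairs are tame:
\begin{enumerate}[label=(\alph*),nosep]
\item $(X\times X',g\oplus h)$, where $(X,g)$ and $(X',h)$ are elementary;
\item $(\A^n,f)$, where $f$ has exponents $(k_i)$, contains every monomial $x_i^{k_i}$ and is Newton non-degenerate over $\C$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Extend $g$ and $h$ to morphisms from smooth complete varieties to $\mathbb P^1$, whose fibers over $\infty$ have simple normal crossing support. In the product, blow up intersections of boundary components until the monomial ideal $(1/g,1/h)$ is locally principal. This gives $\bar X$ and $E$. Let $s'$ define the maximum of the polar divisors of $g$ and $h$, and put $s=(g+h)s'$.

Near a point of $E$ we may assume that $c=h/g$ is regular, so that $s'=1/g$ and $s=1+c$ in a local trivialization. If $s$ vanishes at this point, then $c$ is a unit and both $g$ and $h$ have poles. Before the blow-ups, the logarithmic form $dc/c=dh/h-dg/g$ has a nonzero residue, so it does not vanish at the image of our point. Blow-ups of strata pull back the logarithmic cotangent bundle isomorphically. Hence $dc/c$ is nonzero in the fiber of $\Omega^1(\log E)$ at our point. Since $c$ is a unit, its residues there vanish. So the restriction of $ds=dc$ to the stratum is nonzero.

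(b) This is the toric compactification of \cite{Kho77}. Let $\Delta$ be the simplex spanned by $0$ and the exponent vectors of the $x_i^{k_i}$. Take a regular subdivision of its normal fan which keeps the positive orthant, and let $s,s'$ be the sections $f,1$ of the line bundle of $\Delta$. The orbits outside $\A^n$ correspond to faces which do not contain $0$. On such an orbit $s'$ vanishes, and $s$ is given by a face polynomial of $f$, which is transverse to zero.
\end{proof}

\begin{thm}\label{thm:B}
The invariant $B$ takes values in $\Z[u]$ and has the following properties.
\begin{enumerate}[label=(\alph*),nosep]
\item $B(X,g)=b(g)$ if $(X,g)$ is elementary or tame.
\item $B(X,0)=\beta(X)$, and $B(X,g)|_{u=-1}=\chi_c(g=0)-\chi_c(g=-\epsilon)$ for small $\epsilon>0$.
\item If $(X',h)\cong(X',\lambda h)$ for all $\lambda>0$, then $B(X\times X',g\oplus h)=B(X,g)B(X',h)$ for every pair $(X,g)$.
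\end{enumerate}
\end{thm}
\begin{proof}
For a tame pair, consider $\widehat X=\{s=\tau s'\}\subset\bar X\times\A^1$ with the proper function $\tau$. It is the disjoint union of $(X,g)$ and the trivial pair $(E\cap\{s=0\})\times\A^1$. At a point of the latter, $d(s-\tau s')$ is nonzero along the stratum of $E$ for fixed $\tau$. So $\widehat X$ is smooth there and $\tau$ is a submersion. Thus $(\widehat X,\tau)$ is elementary, and it has the same $\omega$, $B$ and $b(\pm\,\cdot)$ as $(X,g)$. In particular, Lemma \ref{lem:omega} holds for tame pairs.

Let $(X,g)$ be elementary. Then $g-y^2$ is tame by Lemma \ref{lem:tame}(a), and (C3) gives $\omega(X\times\A^1,g-y^2)=ub(g)+b(-g)$. Hence $B(X,g)=b(g)$. With the previous paragraph this proves (a), and it shows that $B$ takes values in $\Z[u]$.

By additivity, it is enough to check (b) on elementary pairs. There it follows from (C2), since $g^{-1}[-\epsilon,\epsilon]$ deformation retracts onto $g^{-1}(0)$.

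For (c), write the two pairs as integral combinations $\sum n_i(X_i,g_i)$ and $\sum n'_j(X'_j,h_j)$ of elementary pairs. Choose $\lambda>0$ such that no nonzero critical value of any $g_i$ is the opposite of a critical value of any $\lambda h_j$. By (a), Lemma \ref{lem:tame}(a) and (C3),
\[
B(X\times X',g\oplus h)=B(X\times X',g\oplus\lambda h)=\sum_{i,j}n_in'_j\,b(g_i)b(h_j)=B(X,g)B(X',h).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:e}]
For $f$ in $n$ variables, define
\[
e_m(f)=u^{-mn}B(J_m(f),c_m).
\]

(a) Given a symbol $[g:X\to\R^*]$, apply formula \eqref{eq:B} to $\pm g$ with $\epsilon=1$. The result is additive, is invariant under $\AS$-bijections over $\R^*$, ignores the action, and is multiplied by $u$ under $\mathbb L$. So it defines maps $B_\pm:\M\to\mathbb Q(u)$. On $\X_m(f)$ the choice of $\epsilon>0$ is irrelevant, since we can rescale $t$ and $y$. Now split $J_m(f)$ into $\X_m(f)$ and $\{c_m=0\}$. Writing $Z_f=\sum z_jT^j$, we get from Theorem \ref{thm:B}(b)
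\[
e_m(\pm f)=B_\pm(z_m)+1-\sum_{j\le m}\bar\beta(z_j).
\]

(b) We decompose the arcs as in the motivic Thom--Sebastiani theorem of Denef and Loeser \cite{DL99}. The complement of $J_m(f)\times J_m(g)$ in $J_m(f\oplus g)$ is the disjoint union, over $j<m$, of the sets $\Gamma_j$ of its elements $(\gamma,\delta)$ with $f(\gamma(t))=at^j+\cdots$ and $a\ne0$. Substituting $t+\frac{s}{ja}t^{m-j+1}$ for $t$ in $\gamma$ is invertible, preserves $a$, and adds $st^m$ to $f\circ\gamma$ modulo $t^{m+1}$. So $(\Gamma_j,c_m)$ is isomorphic to the trivial pair $(\Gamma_j\cap\{c_m=0\})\times\A^1$. We conclude by Theorem \ref{thm:B}(c), whose hypothesis holds for $(J_m(g),c_m)$ by rescaling $t$.

(c) For a variety $X$ over $\R$, conjugation gives $\chi_c(X(\R))\equiv\chi(X(\C))\pmod2$. The group $\C^*$ acts on the complex points of $\{c_m=0\}$ with a single fixed point, so their Euler characteristic is $1$. Let $\chi_m$ be the Euler characteristic of the complex points of $\{c_m=1\}$. By Theorem \ref{thm:B}(b),
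\[
e_m(f)|_{u=-1}\equiv1+\chi_m\pmod2.
\]
It therefore suffices to show that $\chi_m$ is even. If $f$ is even, this follows from the free involution $\gamma\mapsto-\gamma$.

Otherwise $f\ne0$, and we view $f$ as a regular function on an \'etale neighborhood of the origin. By \cite{DL02}, $\chi_m=\sum_{N_i\mid m}N_i\chi(E_i^\circ)$. Here the $N_i$ are the multiplicities of $f$ along the divisors of an embedded resolution, and $E_i^\circ$ consists of the points over the origin which lie on the $i$-th divisor only. Take $D=\prod N_i$. If $m$ and $D$ have no common odd prime factor, then $\chi_m\equiv\chi_1\pmod2$. Finally $\chi_1=0$, since $df(0)=0$ forces $c_1=0$.

(d) Having an isolated singularity is an open condition on polynomials with the given weights. A small perturbation changes neither $b(f_m)$ nor, by (a) and Theorems \ref{thm:family} and \ref{thm:inv}, the value $e_m(f)$. So we may assume that $f$, and hence $f_m$, is as in Lemma \ref{lem:tame}(b).

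For $\gamma\in J_m(f)$, put $j=\min_i(k_i\ord\gamma_i)$. Assume first that $j<m$, and write $\gamma_i=t^{j/k_i}(v_i+o(1))$ for $t\to0^+$. The vector $v$ is a nonzero point of the domain of $f_j$, so there is a first index $i$ with $k_i\mid j$ and $\partial_if(v)\ne0$. Adding $st^{j/k_i+m-j}/\partial_if(v)$ to $\gamma_i$ preserves $j$, $v$ and $i$, and adds $st^m$ to $f\circ\gamma$ modulo $t^{m+1}$. So the arcs with given $j<m$ and $i$ form a trivial pair.

The arcs with $j\ge m$ form an affine space. On it, $c_m$ is $f_m$ evaluated at the coefficients of $t^{m/k_i}$ in $\gamma_i$ for $k_i\mid m$, and there are $mn-\sum_i\lfloor m/k_i\rfloor$ other coordinates. Theorem \ref{thm:B}(a) gives the formula.
\end{proof}

This completes the proofs of Theorems \ref{thm:main} and \ref{thm:general}.

\subsection{Two ternary quintics}
\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Consider
\[
F=z(x^2+y^2-z^2)(x^2+y^2-4z^2),\qquad G=z(x^2+y^2-z^2)\bigl((x-3z)^2+y^2-z^2\bigr).
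\]
Their curves $V_F,V_G\subset\RP^2$ are disjoint unions of a line and two conics, so both singularities are isolated. The conics are nested for $F$ and not for $G$. Hence each component of $\{F\ne0\}$ is adjacent to at most two components of the punctured cone $C_F=F^{-1}(0)\setminus\{0\}$, whereas some component of $\{G\ne0\}$ is adjacent to three components of $C_G$. So the germs are not topologically equivalent.

To compare the zeta functions, partition $\X_m(F)$ by the order $j$ of $\gamma=vt^j+\cdots$, where $v\ne0$. Necessarily $5j\le m$.

If $5j=m$, the piece is $\{F\ne0\}\times\R^{3(m-j)}$. Since the degree is odd, $v\mapsto([v],F(v))$ is an equivariant $\AS$-bijection from $\{F\ne0\}$ onto $(\RP^2\setminus V_F)\times\R^*$, with trivial action on the first factor. The class of that factor is $[\RP^2]-3[\RP^1]$, for $G$ as well as for $F$.

If $5j<m$, then $v\in C_F$. For $1\le l\le m-5j$, the coefficient of $t^{5j+l}$ in $F\circ\gamma$ is $dF_v(a_{j+l})$ plus a polynomial in the earlier coefficients of $\gamma$. Partition $C_F$ by the first nonzero partial derivative and solve these equations successively. As symbols do not depend on the lifting of an action, the piece has class
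\[
[\mathrm{pr}_2:C_F\times\R^*\to\R^*]\,\mathbb L^{2m+2j},\qquad\text{with }\lambda\cdot(v,c)=(\lambda^jv,\lambda^mc).
\]
Linear maps identify the cones over the three components of $V_F$ with those of $V_G$, so this class is also the same for $G$.

Thus $Z_F=Z_G$. The last assertion of the theorem follows from this example and Theorem \ref{thm:main}.
\end{proof}

\end{document}
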